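\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal Schauder estimates for Stokes systems]{Optimal Schauder estimates for Stokes systems with piecewise H\"older continuous coefficients}
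\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary Stokes systems whose coefficients and data are piecewise $C^{s,\delta}$, with interfaces of class $C^{s+1,\mu}$, where $s\ge0$ is an integer, $\delta\in(0,1)$, and $\mu\in(0,1]$. We prove that $Du$ and $p$ are piecewise $C^{s,\min\{\delta,\mu\}}$, with estimates independent of the distances between the interfaces. The exponent is optimal. It improves the exponent $\min\{\frac12,\delta,\mu\}$ of Dong, Li, and Xu for $s\ge1$, and the exponent $\min\{\delta,\frac{\mu}{1+\mu}\}$ of Choi, Dong, and Xu for $s=0$. The estimates hold up to a Dirichlet boundary, and the interfaces may touch each other and the boundary. They are independent of the number of interfaces when the jumps are summable. The same results follow for elliptic equations and systems.
\end{abstract}

\maketitle

\section{Introduction and main results}

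The regularity theory of Stokes systems with variable coefficients goes back to Giaquinta and Modica \cite{gm82}. Coefficients with jumps arise in models of immiscible fluids and of incompressible composites. We are concerned with the stationary system
\begin{equation}\label{stokes}
\begin{cases}
D_\alpha(A^{\alpha\beta}D_\beta u)+Dp=D_\alpha f^\alpha\\
\Div u=g
\end{cases}
\end{equation}
in a bounded domain $\cD\subset\bR^d$, $d\ge2$. Here $u$ and $f^\alpha$ take values in $\bR^d$, each $A^{\alpha\beta}$ is a $d\times d$ matrix, and repeated Greek indices are summed. The domain is divided into subdomains $\cD_1,\dots,\cD_M$, in each of which the coefficients and the data are regular. Since the interfaces in a composite can be extremely close, one wants estimates that do not deteriorate as they approach each other.

We first recall what is known about the gradient, for piecewise $C^\delta$ coefficients and $C^{1,\mu}$ interfaces. For one interface, or for interfaces a fixed distance apart, solutions of elliptic equations are piecewise $C^{1,\min\{\delta,\mu\}}$; see \cite{cf12,css21,d20,z20}. The study of touching inclusions began with the Lipschitz bound of Bonnetier and Vogelius \cite{bv00} for two disks. Li and Vogelius \cite{lv00} obtained piecewise $C^{1,\gamma}$ estimates for scalar equations, independent of the distances, for $\gamma$ up to $\min\{\delta,\frac{\mu}{d(1+\mu)}\}$. Li and Nirenberg \cite{ln03} treated systems and reached $\min\{\delta,\frac{\mu}{2(1+\mu)}\}$. Dong and Xu \cite{dx19} raised the exponent to $\min\{\delta,\frac{\mu}{1+\mu}\}$, and Choi, Dong, and Xu \cite{cdx22} proved the same for \eqref{stokes}. For planar scalar equations with a symmetric coefficient matrix of determinant one and $\delta=\mu$, Mateu, Orobitg, and Verdera \cite{mov09} obtained every exponent below $\mu$ by quasiconformal methods. They pointed to $\mu$ itself as the expected optimal exponent.

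We turn to higher derivatives, for piecewise $C^{s,\delta}$ coefficients and $C^{s+1,\mu}$ interfaces with $s\ge1$. Two disks in the plane were analyzed in \cite{lv00,dz16,dl19}. For general interfaces, Kim \cite{k22} proved piecewise $C^{s+1,\gamma}$ estimates for elliptic systems with $\gamma\le\frac14$, and Dong and Xu \cite{dx22} treated parabolic and elliptic systems with exponents up to $\frac12$. The work closest to ours is that of Dong, Li, and Xu \cite{dlx23}. They proved that the solution of \eqref{stokes} satisfies interior piecewise $C^{s+1,\gamma}\times C^{s,\gamma}$ estimates with $\gamma=\min\{\frac12,\delta,\mu\}$. For the related high-contrast problems we refer to the survey \cite{dy26}.

Thus, as far as we know, none of the uniform estimates available in general geometry goes beyond the exponent $\frac12$, however close $\delta$ and $\mu$ are to one. In this paper we show that the uniform estimates hold with $\gamma=\min\{\delta,\mu\}$ for every $s\ge0$, exactly as for a single interface.

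To state the results, write $x=(x',x^d)$. For an integer $k\ge0$ and $\gamma\in(0,1]$, let $|v|_{k,\gamma}=\sum_{l\le k}\sup|D^lv|+[D^kv]_{C^\gamma}$ be the H\"older norm on the whole space. For an open set $E$ we put
\[
|v|_{k,\gamma;E}=\inf\{|V|_{k,\gamma}:\ V=v\text{ a.e. in }E\}.
\]
Given functions $h_1\le\dots\le h_m$ on $\bR^{d-1}$, $m\ge1$, we set $h_0=-\infty$ and $h_{m+1}=\infty$, and we call
\[
\Omega_j=\{x:\ h_j(x')<x^d<h_{j+1}(x')\},\qquad j=0,\dots,m,
\]
the \emph{layers}. A layer may be disconnected or empty. The symbol $\Omega$ stands either for $\bR^d$ (the \emph{interior case}) or for $\{x^d>h_1(x')\}$ (the \emph{boundary case}).

The first assumption concerns a set $E\subset\overline{\cD}$ on which the estimates are to hold.

\begin{assumption}\label{assdom}
The sets $\cD_1,\dots,\cD_M$ are disjoint open subsets of $\cD$. There are $R\in(0,1]$ and $K\ge1$ such that each point of $E$ is the origin of an orthonormal coordinate system with the following property. For some functions $h_1\le\dots\le h_m$ with $m\le M$ and $|Dh_j|_{s,\mu}\le K$, we have $\cD\cap B_R=\Omega\cap B_R$, and the nonempty sets among the $\cD_j\cap B_R$ are exactly the nonempty sets among the $\Omega_j\cap\Omega\cap B_R$.
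\end{assumption}

\begin{assumption}\label{asscoef}
The norms $|A|_{s,\delta;\cD_j}$, $|f|_{s,\delta;\cD_j}$, and $|g|_{s,\delta;\cD_j}$ are finite for every $j$. There is $\nu\in(0,1)$ such that, in each $\cD_j$,
\begin{equation}\label{ell}
A^{\alpha\beta}(x)\xi_\beta\cdot\xi_\alpha\ge\nu\sum_{\alpha=1}^d|\xi_\alpha|^2\qquad\text{for all }\xi_1,\dots,\xi_d\in\bR^d.
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Let $s\ge0$ be an integer, $\delta\in(0,1)$, $\mu\in(0,1]$, and
\[
\gamma=\min\{\delta,\mu\}.
\]
Suppose that Assumption \ref{asscoef} holds, and let $(u,p)\in W^{1,1}(\cD)^d\times L^1(\cD)$ be a weak solution of \eqref{stokes} in $\cD$. Put
\[
\mathcal C=\|Du\|_{L^1(\cD)}+\|p\|_{L^1(\cD)}+\sum_{j=1}^M\big(|f|_{s,\delta;\cD_j}+|g|_{s,\delta;\cD_j}\big).
\]
\begin{enumerate}
\item[(i)] If Assumption \ref{assdom} holds with $E=\cD_\varepsilon:=\{x\in\cD:\operatorname{dist}(x,\partial\cD)>\varepsilon\}$ and $R\le\varepsilon$, then for every $j$,
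\[
|Du|_{s,\gamma;\cD_\varepsilon\cap\cD_j}+|p|_{s,\gamma;\cD_\varepsilon\cap\cD_j}\le N\mathcal C.
\]
\item[(ii)] If Assumption \ref{assdom} holds with $E=\overline\cD$, and $u=\varphi$ on $\partial\cD$ with $\varphi\in C^{s+1,\delta}(\bR^d)^d$, then for every $j$,
\[
|u|_{s+1,\gamma;\cD_j}+|p|_{s,\gamma;\cD_j}\le N\big(\mathcal C+\|u\|_{L^1(\cD)}+|\varphi|_{s+1,\delta}\big).
\]
\end{enumerate}
The constant $N$ depends only on $d,s,\gamma,\nu,M,R,K$, and $\max_j|A|_{s,\delta;\cD_j}$.
\end{theorem}

\begin{remark}\label{remnorm}
Assumption \ref{assdom} is the local description of the subdomains used in \cite[Section 2.1]{dlx23}, except that we do not require the inequalities $h_j\le h_{j+1}$ to be strict and we include the outer boundary. Our norms dominate the usual H\"older norms. If the inequalities are strict, the usual norms also suffice in the hypotheses. Indeed, two nearby points $x,y$ of a layer are then joined inside it by a path of length at most $N|x-y|$: follow the graph of a convex combination of $h_j$ and $h_{j+1}$ (of a vertical translate, for an outermost layer), and then a vertical segment. Taylor's formula along this path and Lemma \ref{whitney} below bound our norm in $\cD_j\cap B_{R/N}$ by the usual norm in $\cD_j\cap B_R$, independently of the thickness. The proof uses only such local norms. Hence Theorem \ref{main} contains \cite[Theorem 1.3]{dlx23}.

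The theorem also covers the operator $\Div(\tau\mathcal Su)$, where $\mathcal Su=\frac12(Du+(Du)^\top)$ and $\tau\ge\nu$ is piecewise $C^{s,\delta}$. It equals $\Div(\tau\mathcal Su-\frac\nu2(Du)^\top)+\frac\nu2Dg$, and the first term satisfies \eqref{ell} with the constant $\nu/2$; compare \cite{cdx22}.
\end{remark}

Theorem \ref{main} comes from a local estimate in which the number of interfaces plays no role. A \emph{tuple} $\phi=(\phi_0,\dots,\phi_m)$ of functions in $C^{s,\gamma}(\bR^d)$ defines the function equal to $\phi_j$ in $\Omega_j$, which we also call $\phi$. We set
\[
\langle\phi\rangle=|\phi_0|_{s,\gamma}+\sum_{j=1}^m|\phi_j-\phi_{j-1}|_{s,\gamma}.
\]

\begin{theorem}\label{local}
Let $s\ge0$ be an integer, $\gamma\in(0,1)$, and $K\ge1$. Let $h_1\le\dots\le h_m$ satisfy $|Dh_j|_{s,\gamma}\le K$. Let $A,f,g$ be tuples such that $\langle A\rangle\le K$ and each $A_j$ satisfies \eqref{ell} in $\bR^d$. Suppose that $(u,p)\in W^{1,1}(\Omega\cap B_1)^d\times L^1(\Omega\cap B_1)$ is a weak solution of \eqref{stokes} in $\Omega\cap B_1$ with $u=0$ on $\partial\Omega\cap B_1$. Then, for every layer $\Omega_j\subset\Omega$,
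\begin{multline}\label{localest}
|u|_{s+1,\gamma;\Omega_j\cap B_{1/2}}+|p|_{s,\gamma;\Omega_j\cap B_{1/2}}\\
\le N\big(\|u\|_{W^{1,1}(\Omega\cap B_1)}+\|p\|_{L^1(\Omega\cap B_1)}+\langle f\rangle+\langle g\rangle\big),
\end{multline}
where $N$ depends only on $d,s,\gamma,\nu,K$. In particular, $N$ does not depend on $m$.
\end{theorem}

\begin{corollary}\label{elliptic}
Theorems \ref{main} and \ref{local}, with $p$ and $g$ omitted, hold for strongly elliptic systems $D_\alpha(A^{\alpha\beta}D_\beta u)=D_\alpha f^\alpha$ with $u$ taking values in $\bR^{d_1}$, $d_1\ge1$. The constant then depends also on $d_1$.
\end{corollary}

These results are sharp. We show in Section \ref{secsharp} that the exponent cannot exceed $\delta$, and that it cannot exceed $\mu$ even for piecewise constant coefficients and zero data. We also show that the sum of the jumps in \eqref{localest} cannot be replaced by their maximum.

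The loss in the earlier work has a geometric source. Interfaces that meet a ball of radius $r$ are parallel only up to an angle of order $r^{\mu/(1+\mu)}$, or $r^{1/2}$ when $s\ge1$. This angle enters the estimates when one compares with a flat laminate, or differentiates along a field interpolating the tangent planes. We compare $u$ instead with approximate solutions adapted to the true interfaces. They are obtained by solving a Cauchy problem across one interface after another at the level of Taylor polynomials, and they satisfy \eqref{stokes} up to $O(|x|^{s+\gamma})$. The flat laminate appears only as the limit in a compactness argument, so the rate of convergence to it is irrelevant.

Several ingredients are borrowed. The iteration follows the method of Avellaneda and Lin \cite{al87} and Caffarelli \cite{c89}. For one interface and $s=0$ it was carried out with piecewise linear functions in \cite{css21,z20}. The regularity of flat laminates is due to \cite{ckv86,ln03} and, for Stokes systems, to \cite{dk19}. Writing an interface source as a vertical derivative is a device of \cite{dx22,dlx23} (see also \cite{d20}), and extensions of the pieces across the interfaces appear in \cite{k22,dx22}. The duality argument for $W^{1,1}$ solutions is in the spirit of Brezis \cite{b08}.

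The paper is organized as follows. Section \ref{secprelim} contains notation and auxiliary results. In Section \ref{secnew} we construct the approximate solutions and derive the Stokes system satisfied by the remainder. Section \ref{secdecay} proves the decay of the remainder, and Section \ref{secbdd} proves the boundedness of $D^{s+1}u$ and $D^sp$. The main results are proved in Section \ref{secproof}, and their optimality in Section \ref{secsharp}.

\section{Preliminaries}\label{secprelim}

\subsection{Notation, scaling, and coordinate systems}
Until the proof of Theorem \ref{local} is complete, we work in the setting of that theorem, and $N$ denotes constants depending only on $d,s,\gamma,\nu,K$. We put $L=K+2$. We write $(v)_E$ for the mean of $v$ over $E$, $T_z^kv$ for the Taylor polynomial of $v$ of degree $k$ at $z$, and $T_z=T_z^s$. With $e_1,\dots,e_d$ the standard basis, let
\[
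\Sigma_A^\alpha(v,q)=A^{\alpha\beta}D_\beta v+qe_\alpha,
\]
so that the first equation of \eqref{stokes} reads $D_\alpha\Sigma_A^\alpha(u,p)=D_\alpha f^\alpha$.

The dilation about $z$ by $r\in(0,1]$ is defined by
\[
u^r(x)=\frac{u(z+rx)}r,\qquad h_j^r(x')=\frac{h_j(z'+rx')-z^d}r,\qquad \phi^r(x)=\phi(z+rx)
\]
for $\phi=p,A,f,g$. It preserves the system and the hypotheses of Theorem \ref{local}. We use dilated versions of our statements without further comment.

We call $(u,p)$ an \emph{energy solution in a ball} $B$ if it belongs to $W^{1,2}\times L^2$ in $\Omega\cap B$, solves \eqref{stokes} there for some tuples $f,g$, and $u=0$ on $\partial\Omega\cap B$. For $B=B_r(z)$ with $r\le1$ we set
\[
\cN(u,p;B)=r^{-1-\frac d2}\|u\|_{L^2(\Omega\cap B)}+r^{-\frac d2}\|p\|_{L^2(\Omega\cap B)}+\inf\big(\langle f^r\rangle+\langle g^r\rangle\big),
\]
the infimum being over all such tuples. This quantity is invariant under dilation, and
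\begin{equation}\label{mono}
\cN(u,p;B_\rho(y))\le(r/\rho)^{1+\frac d2}\cN(u,p;B_r(z))\qquad\text{if }B_\rho(y)\subset B_r(z).
\end{equation}
In a ball contained in $\Omega$ we may always regard ourselves as being in the interior case. In the boundary case, for $x\in\Omega$,
\begin{equation}\label{ball}
B_{\rho/L}(x)\subset\Omega\cap B_{2\rho}(z),\qquad\text{where }\rho=x^d-h_1(x'),\quad z=(x',h_1(x')).
\end{equation}

A \emph{center} is a point of a layer $\Omega_i$ in the interior case, and a point of $\partial\Omega$ in the boundary case, where we put $i=1$. Translate the center to the origin. We then fix a function $h_*$ with
\[
h_*(0)=0,\qquad h_i\le h_*\le h_{i+1},\qquad |Dh_*|_{s,\gamma}\le K.
\]
In the boundary case $h_*=h_1$. In the interior case $h_*$ is a convex combination of $h_i$ and $h_{i+1}$, or a vertical translate of $h_1$ or $h_m$ if $i=0$ or $i=m$.

Let $t=x^d-h_*(x')$ and $n=(-Dh_*,1)$. The map $x\mapsto(x',t)$ preserves volume. Writing $\partial_k,\partial_t$ for the derivatives in the new coordinates, we have $D_k=\partial_k+n_k\partial_t$ for $k<d$, and $D_d=\partial_t$. We put $\partial'=(\partial_1,\dots,\partial_{d-1})$ and
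\[
Q_r=\{x\in\Omega:\ |x'|<r/L,\ |t|<r/L\}.
\]
In the new coordinates $Q_r$ is a cylinder or the upper half of one, and
\[
\Omega\cap B_{r/L^2}\subset Q_r\subset\Omega\cap B_r.
\]
A \emph{solution in} $Q_r$ is a weak solution of \eqref{stokes} in $W^{1,2}(Q_r)^d\times L^2(Q_r)$ whose velocity, in the boundary case, vanishes on $\{t=0\}$.

\subsection{Auxiliary results}
For $x\ne y$ define
\[
\omega_k(v;x,y)=\max_{0\le l\le k}|x-y|^{l-k-\gamma}\,|D^l(v-T^k_xv)(y)|.
\]
This is a seminorm in $v$, and
\begin{equation}\label{crude}
\omega_k(v;x,y)\le N(d,k)\sum_{l=0}^k|x-y|^{l-k-\gamma}\big(|D^lv(x)|+|D^lv(y)|\big).
\end{equation}
We use Whitney's extension theorem in the following form; see \cite[Chapter VI, Theorem 4]{s70}, applied on $\overline E$.

\begin{lemma}\label{whitney}
Let $E$ be open and $v\in C^k(E)$. Then $|v|_{k,\gamma;E}$ is comparable to
\[
\sum_{l\le k}\sup_E|D^lv|+\sup_{x,y\in E,\ x\neq y}\omega_k(v;x,y),
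\]
with constants depending only on $d,k,\gamma$.
\end{lemma}

Each $Q_r$ is a bi-Lipschitz image of a cylinder of fixed shape, hence a John domain with constant depending only on $d$ and $K$. By \cite{adm06}, every $\psi\in L^2(Q_r)$ of mean zero is the divergence of some $\zeta\in W_0^{1,2}(Q_r)^d$ with $\|D\zeta\|_{L^2}\le N\|\psi\|_{L^2}$. Together with the Lax--Milgram lemma, this gives the solvability of the Dirichlet problem for \eqref{stokes} in $Q_r$, with the usual energy estimate. It also gives the Caccioppoli inequality.

\begin{lemma}\label{cacc}
Let $A$ be measurable, with $|A|\le K$ and \eqref{ell}. If $(v,q)$ is a solution in $Q_r$ with data $F,G\in L^2$, then for $0<\rho<r$,
\[
\|Dv\|_{L^2(Q_\rho)}+\|q-(q)_{Q_\rho}\|_{L^2(Q_\rho)}\le N\Big(\frac{\|v\|_{L^2(Q_r)}}{r-\rho}+\|F\|_{L^2(Q_r)}+\|G\|_{L^2(Q_r)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho<\tau\le r$. Testing with a field whose divergence is $q-(q)_{Q_\tau}$ gives
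\[
\|q-(q)_{Q_\tau}\|_{L^2(Q_\tau)}\le N\big(\|Dv\|_{L^2(Q_\tau)}+\|F\|_{L^2(Q_\tau)}\big).
\]
Next test with $\eta^2v$, where $\eta$ is a cut-off function between $Q_\rho$ and $Q_\tau$. We may replace $q$ by $q-(q)_{Q_\tau}$, and Young's inequality yields
\[
\|Dv\|_{L^2(Q_\rho)}\le\tfrac12\|Dv\|_{L^2(Q_\tau)}+N\Big(\frac{\|v\|_{L^2(Q_r)}}{\tau-\rho}+\|F\|_{L^2(Q_r)}+\|G\|_{L^2(Q_r)}\Big).
\]
The iteration lemma \cite[Chapter V, Lemma 3.1]{g83} removes the first term on the right. The pressure bound then follows from the first inequality, used in $Q_\rho$.
\end{proof}

For a vector $n$ with $1\le|n|\le L$ and a tensor $A$ as in Lemma \ref{cacc}, the map
\begin{equation}\label{symbol}
\bR^d\times\bR\ni(a,\varpi)\longmapsto\big(n_\alpha n_\beta A^{\alpha\beta}a+\varpi n,\ n\cdot a\big)
\end{equation}
is invertible, with inverse bounded by $N$. Indeed, for an element of the kernel, taking the inner product of the first component with $a$ gives $a=0$, and then $\varpi=0$. The bound follows by compactness.

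Part (i) of the next lemma is known (see \cite{ckv86,ln03,dk19}). We include the short proof because it also gives part (ii).

\begin{lemma}\label{flat}
Let $h_*$ be linear, and let $\bar A=\bar A(t)$ be measurable, with $|\bar A|\le K$ and \eqref{ell}. Let $(v,q)$ be a solution in $Q_{1/2}$ with coefficients $\bar A$ and zero data. Put
\[
U=n_\alpha\Sigma^\alpha_{\bar A}(v,q),\qquad \cM=\|v\|_{L^2(Q_{1/2})}+\|q\|_{L^2(Q_{1/2})}.
\]
\begin{enumerate}
\item[(i)] For every $l\ge0$, the functions $\partial'^{\,l}v$ and $\partial'^{\,l}U$ are continuous on $\overline{Q_{1/4}}$ and bounded there by $N(l)\cM$. For smooth $\zeta(x',t)$ supported in $\{|x'|,|t|<1/(4L)\}$,
\begin{equation}\label{trace}
\int_{\{t>0\}}\Sigma_{\bar A}^\alpha(v,q)\cdot D_\alpha\zeta\,dx=-\int U(x',0)\cdot\zeta(x',0)\,dx'.
\end{equation}
\item[(ii)] If $v(x',0)=O(|x'|^{s+2})$ and $U(x',0)=O(|x'|^{s+1})$ as $x'\to0$, then $|v|\le N\cM\rho^{s+2}$ in $Q_\rho$ for all $\rho\le1/4$.
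\end{enumerate}
\end{lemma}

\begin{proof}
The problem is invariant under translations in $x'$ at fixed $t$. We apply Lemma \ref{cacc} repeatedly to difference quotients. At each step the mean of the difference quotient of the pressure is controlled by testing against a fixed bump function and moving the quotient onto it. This gives $\|\partial'^{\,l}(v,Dv,q)\|_{L^2(Q_{1/4})}\le N(l)\cM$ for all $l$.

Let $X=(\partial'v,U)$. By the definition of $U$ and the equation $\sum_{k<d}\partial_kv^k+n\cdot\partial_tv=0$, the image of $(\partial_tv,q)$ under \eqref{symbol} is a linear function of $X$. Hence $(Dv,\partial_tv,q)$ is a linear function of $X$ with bounded coefficients depending only on $t$. Moreover,
\begin{equation}\label{evol0}
\partial_t\partial_kv=\partial_k\partial_tv,\qquad \partial_tU=-\sum_{k<d}\partial_k\Sigma^k_{\bar A}(v,q).
\end{equation}
Therefore
\begin{equation}\label{evol}
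\partial_tX=\sum_{k<d}M_k(t)\partial_kX,\qquad |M_k|\le N.
\end{equation}
So $\partial'^{\,l}X$ and $\partial_t\partial'^{\,l}X$ are in $L^2(Q_{1/4})$ for all $l$. Sobolev's inequality, in $x'$ and in $t$ separately, gives the continuity and the bounds for $\partial'^{\,l}X$. In particular $v$ is Lipschitz. Identity \eqref{trace} follows from \eqref{evol0} by integration by parts.

Under the hypothesis of (ii), Taylor's formula gives $|\partial'^{\,l}X(x',0)|\le N\cM|x'|^{s+1-l}$ for $l\le s+1$. We claim that $|\partial'^{\,l}X|\le N\cM\rho^{s+1-l}$ in $Q_\rho$. For $l=s+1$ this is (i), and integrating \eqref{evol} in $t$ takes us from $l+1$ to $l$. Thus $|\partial'v|+|\partial_tv|\le N\cM\rho^{s+1}$ in $Q_\rho$. Since $v(0)=0$, (ii) follows.
\end{proof}

The last lemma expresses the fact, used already in \cite{lv00}, that nearby interfaces are nearly parallel. We need only that its right-hand side tends to zero with $r$.

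\begin{lemma}\label{parallel}
Let $0$ be a center, and put $\bar A(t)=A_j(0)$ for $h_j(0)<t<h_{j+1}(0)$. Then $\bar A$ has total variation at most $K$, and
\[
\fint_{Q_r}|A(x)-\bar A(t)|\,dx\le Nr^{\gamma/2}\qquad\text{for }0<r\le1.
\]
\end{lemma}

\begin{proof}
With $\psi_j=h_j-h_*$ we have, almost everywhere,
\[
A=A_0+\sum_j(A_j-A_{j-1})\one_{\{t>\psi_j(x')\}},\qquad \bar A=A_0(0)+\sum_j(A_j-A_{j-1})(0)\one_{\{t>\psi_j(0)\}}.
\]
As $\langle A\rangle\le K$, it suffices to show, for each $j$, that the two indicator functions differ on a fraction at most $Nr^{\gamma/2}$ of $Q_r$. If $|\psi_j(0)|>2r$, they agree in $Q_r$. Otherwise we use that $\psi_j$ does not change sign. By Taylor's formula,
\[
\tau|D\psi_j(0)|\le|\psi_j(0)|+N\tau^{1+\gamma}\qquad\text{for all }\tau>0.
\]
The choice $\tau=r^{1/2}$ gives $|D\psi_j(0)|\le Nr^{\gamma/2}$. Hence $|\psi_j(x')-\psi_j(0)|\le Nr^{1+\gamma/2}$ for $|x'|\le r$.
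\end{proof}

\section{Approximate solutions and a new Stokes system}\label{secnew}

We begin with one graph. Let $|Dh|_{s,\gamma}\le K$, $z=(0,h(0))$, and $n^h=(-Dh,1)$. For a polynomial $a$ and a family $P=(P^1,\dots,P^d)$ of $\bR^d$-valued polynomials, set
\[
\cI_ha(x)=\int_{h(x')}^{x^d}a(x',\tau)\,d\tau,\qquad
\cR_hP(x)=n^h_\alpha(x')P^\alpha(x',h(x'))+\cI_h(D_\alpha P^\alpha)(x).
\]
Then $\cI_ha$ is locally $C^{s+1,\gamma}$ and $\cR_hP$ is locally $C^{s,\gamma}$. If $\chi$ is $\one_{\{x^d>h\}}$, $\one_{\{x^d<h\}}$, or $1$, then $D_\alpha(\chi P^\alpha)=D_d(\chi\cR_hP)$ in the sense of distributions. Indeed, both sides equal $\chi D_\alpha P^\alpha+(n^h_\alpha P^\alpha)D_d\chi$. For a locally $C^{s,\gamma}$ family $S=(S^\alpha)$ define
\[
(\cE_hS)^\alpha=S^\alpha-T_zS^\alpha+\delta_{\alpha d}\,\cR_hT_zS.
\]
It follows that
\begin{equation}\label{Eid}
D_\alpha(\chi S^\alpha)=D_\alpha\big(\chi(\cE_hS)^\alpha\big),\qquad T_z(\cE_hS)^\alpha=\delta_{\alpha d}\,T_z\cR_hT_zS.
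\end{equation}

Let $\cP_s$ be the space of polynomials of degree at most $s$, normed by their coefficients at $z$. The following is a version of the Cauchy--Kovalevskaya theorem for Taylor polynomials.

\begin{lemma}\label{CK}
Let $|A|_{s,\gamma}\le K$ and let $A(z)$ satisfy \eqref{ell}. Then the linear map
\[
\mathcal L(a,\varpi)=\big(T_z\cR_hT_z\Sigma_A(\cI_ha,\varpi),\ T_z\Div\cI_ha\big)
\]
of $\cP_s^d\times\cP_s$ into itself is invertible, and $\|\mathcal L^{-1}\|\le N$.
\end{lemma}

\begin{proof}
We may assume that $z=0$. Suppose that $\mathcal L(a,\varpi)=0$ and $(a,\varpi)\ne0$. Let $(\bar a,\bar\varpi)$ be the nonzero homogeneous part of $(a,\varpi)$ of lowest degree $k\le s$. Put $\ell(x')=Dh(0)\cdot x'$ and $n=n^h(0)$. The homogeneous part of degree $k$ of $\mathcal L(a,\varpi)$ is
\[
(\cR_\ell P,\ \Div\cI_\ell\bar a),\qquad\text{where }P=\Sigma_{A(0)}(\cI_\ell\bar a,\bar\varpi).
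\]
So both of these polynomials vanish. Expand in powers of $\tau=x^d-\ell(x')$:
\[
(\bar a,\bar\varpi)=\tau^l\big(a^0(x'),\varpi^0(x')\big)+O(\tau^{l+1}),\qquad(a^0,\varpi^0)\not\equiv0.
\]
Modulo multiples of $\tau^{l+1}$, we have $D_\beta\cI_\ell\bar a\equiv n_\beta a^0\tau^l$. Hence $P^\alpha\equiv\tau^l(A^{\alpha\beta}(0)n_\beta a^0+\varpi^0e_\alpha)$, and
\[
\cR_\ell P\equiv\tau^l\big(n_\alpha n_\beta A^{\alpha\beta}(0)a^0+\varpi^0n\big),\qquad \Div\cI_\ell\bar a\equiv\tau^l\,n\cdot a^0.
\]
The formula for $\cR_\ell P$ comes from the first term in the definition of $\cR_\ell$ when $l=0$, and from the integral when $l\ge1$. The invertibility of \eqref{symbol} now gives $(a^0,\varpi^0)\equiv0$, a contradiction.

Thus $\mathcal L$ is invertible. Its matrix is a polynomial in the derivatives of $Dh$ and $A$ at the origin of order at most $s$. These range over a compact set, at every point of which the argument above applies. This bounds $\mathcal L^{-1}$.
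\end{proof}

Now let $0$ be a center, with $i$ and $h_*$ as in Section \ref{secprelim}. The index $j$ runs over $0,\dots,m$ in the interior case and over $1,\dots,m$ in the boundary case. To each $j$ we attach a predecessor $j^-$, a function $\hat h_j$, and an indicator function $\chi_j$:
\[
\begin{array}{llll}
j>i:\quad& j^-=j-1,\quad&\hat h_j=h_j,\quad&\chi_j=\one_{\{x^d>h_j\}};\\[2pt]
j=i:& j^-=*,&\hat h_j=h_*,&\chi_j=1;\\[2pt]
j<i:& j^-=j+1,&\hat h_j=h_{j+1},&\chi_j=\one_{\{x^d<h_{j+1}\}}.
\end{array}
\]
Let $z_j=(0,\hat h_j(0))$. For any functions $\phi_*$ and $\phi_j$,
\begin{equation}\label{tele}
\phi_*+\sum_j\chi_j(\phi_j-\phi_{j^-})=\phi_l\qquad\text{in }\Omega_l.
\end{equation}

A \emph{Cauchy datum} is a pair $c=(b,\sigma)$ of $\bR^d$-valued polynomials in $x'$, of degrees at most $s+1$ and $s$ respectively, with $b=0$ in the boundary case. Let $|c|$ be the Euclidean norm of its coefficients, and let $c^r=(r^{-1}b(r\,\cdot),\sigma(r\,\cdot))$. Then
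\begin{equation}\label{cscale}
|c^r|\le(r/\rho)^s|c^\rho|\qquad\text{for }0<\rho\le r\le1.
\end{equation}

Given $c$ and tuples $f,g$, we start from
\[
w_*=b(x'),\qquad\pi_*=0,\qquad S_*^\alpha=\delta_{\alpha d}\sigma(x'),\qquad G_*=0.
\]
We then define, for $j=i$ and moving away from $i$ in both directions,
\begin{gather*}
w_j=w_{j^-}+\cI_{\hat h_j}a_j,\qquad\pi_j=\pi_{j^-}+\varpi_j,\\
S_j=\Sigma_{A_j}(w_j,\pi_j)-f_j,\qquad G_j=\Div w_j-g_j,\\
Y_j=\cE_{\hat h_j}(S_j-S_{j^-}),\qquad Z_j=G_j-G_{j^-}.
\end{gather*}
Here $(a_j,\varpi_j)\in\cP_s^d\times\cP_s$ is chosen so that
\begin{equation}\label{jets}
T_{z_j}Y_j=0,\qquad T_{z_j}Z_j=0.
\end{equation}
By \eqref{Eid}, condition \eqref{jets} prescribes $\mathcal L(a_j,\varpi_j)$ in terms of quantities already constructed. So Lemma \ref{CK} gives exactly one such pair.

Let $w,\pi,S$ be equal to $w_j,\pi_j,S_j$ in $\Omega_j$. We write $w=w[c,f,g]$ and $\pi=\pi[c,f,g]$. By uniqueness, the construction is linear in $(c,f,g)$ and commutes with dilations about the origin.

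By \eqref{tele}, $w=b+\sum_j\chi_j\cI_{\hat h_j}a_j$. Hence $w$ is locally Lipschitz, and
\begin{equation}\label{wtrace}
w=b\quad\text{on }\{t=0\}.
\end{equation}
Define the \emph{residuals}
\[
F=\sum_j\chi_jY_j,\qquad G=\sum_j\chi_jZ_j.
\]
Since $D_\alpha S_*^\alpha=0$, \eqref{tele} and \eqref{Eid} give $D_\alpha S^\alpha=D_\alpha F^\alpha$ and $\Div w=g+G$ in $\Omega$. Consequently, if $(u,p)$ solves \eqref{stokes}, then $(\tilde u,\tilde p)=(u-w,p-\pi)$ solves the new system
\begin{equation}\label{new}
\begin{cases}
D_\alpha(A^{\alpha\beta}D_\beta\tilde u)+D\tilde p=-D_\alpha F^\alpha\\
\Div\tilde u=-G.
\end{cases}
\end{equation}

We also need the role of $\sigma$. With $\chi_+=\one_{\{t>0\}}$ we have
\[
\chi_+(S-S_*)=\chi_+(S_i-S_*)+\sum_{j>i}\chi_j(S_j-S_{j^-}).
\]
By \eqref{Eid}, $\chi_+(S-S_*-F)$ is therefore divergence free in $\bR^d$. Thus, for Lipschitz $\zeta$ with compact support,
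\begin{equation}\label{traction}
\int_{\{t>0\}}(S^\alpha-F^\alpha)\cdot D_\alpha\zeta\,dx=-\int\sigma\cdot\zeta|_{t=0}\,dx'.
\end{equation}

\begin{lemma}\label{approx}
Let $\Lambda=|c|+\langle f\rangle+\langle g\rangle$.
\begin{enumerate}
\item[(i)] For every layer $\Omega_j\subset\Omega$, we have $|w|_{s+1,\gamma;\Omega_j\cap B_1}+|\pi|_{s,\gamma;\Omega_j\cap B_1}\le N\Lambda$.
\item[(ii)] For each $r\in(0,1]$, the residuals agree a.e. in $\Omega\cap B_r$ with tuples $\hat F,\hat G$ such that $\langle\hat F^r\rangle+\langle\hat G^r\rangle\le N\Lambda r^{s+\gamma}$. In particular,
\begin{equation}\label{res}
|F|+|G|\le N_0\Lambda r^{s+\gamma}\quad\text{a.e. in }\Omega\cap B_r,
\end{equation}
where $N_0$ depends only on $d,s,\gamma,\nu,K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_r$ be the set of $j$ for which $\chi_j\not\equiv0$ in $B_r$. It is an interval of integers containing $i$, and it contains $j$ whenever $\Omega_j$ meets $B_r$. We have
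\begin{equation}\label{zj}
|z_j|\le(K+1)r\qquad\text{for }j\in J_r.
\end{equation}
For instance, if $j>i$ and $x\in B_r$ satisfies $x^d>h_j(x')$, then $0\le h_j(0)\le h_j(x')+Kr\le(K+1)r$.

For $j\in J_1$ we thus have $z_j\in B_L$. The operators $\cI_{\hat h_j}$ (on $\cP_s$) and $\cE_{\hat h_j}$ are then bounded by $N$ in the H\"older norms on $B_L$. Put
\[
y_j=|w_j|_{s+1,\gamma;B_L}+|\pi_j|_{s,\gamma;B_L},\qquad \kappa_j=|Y_j|_{s,\gamma;B_L}+|Z_j|_{s,\gamma;B_L}.
\]
Lemma \ref{CK} gives $|a_i|+|\varpi_i|\le N\Lambda$, so $y_i+\kappa_i\le N\Lambda$. For $j\in J_1\setminus\{i\}$ we have
\begin{align*}
S_j^\alpha-S_{j^-}^\alpha&=\Sigma^\alpha_{A_j}(\cI_{\hat h_j}a_j,\varpi_j)+(A_j-A_{j^-})^{\alpha\beta}D_\beta w_{j^-}-(f^\alpha_j-f^\alpha_{j^-}),\\
Z_j&=\Div\cI_{\hat h_j}a_j-(g_j-g_{j^-}).
\end{align*}
Let $\epsilon_j=|A_j-A_{j^-}|_{s,\gamma}$ and $\lambda_j=|f_j-f_{j^-}|_{s,\gamma}+|g_j-g_{j^-}|_{s,\gamma}$. Lemma \ref{CK} yields $|a_j|+|\varpi_j|\le N(\epsilon_jy_{j^-}+\lambda_j)$, whence
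\[
y_j\le(1+N\epsilon_j)y_{j^-}+N\lambda_j,\qquad \kappa_j\le N(\epsilon_jy_{j^-}+\lambda_j).
\]
Since $\sum\epsilon_j\le K$ and $\sum\lambda_j\le\Lambda$, and since $\prod(1+N\epsilon_j)\le e^{NK}$, we obtain
\[
\max_{j\in J_1}y_j+\sum_{j\in J_1}\kappa_j\le N\Lambda.
\]
This proves (i).

Let $j\in J_r$. By \eqref{jets}, \eqref{zj}, and Taylor's formula,
\[
|D^lY_j|+|D^lZ_j|\le N\kappa_jr^{s+\gamma-l}\quad\text{in }B_{2r},\qquad 0\le l\le s.
\]
Fix $\eta\in C_0^\infty(B_2)$ with $\eta=1$ in $B_1$. Then $|\eta Y_j(r\,\cdot)|_{s,\gamma}+|\eta Z_j(r\,\cdot)|_{s,\gamma}\le N\kappa_jr^{s+\gamma}$. For any $\phi\in C^{s,\gamma}(\bR^d)$, the product $\chi_j\phi$ is given by a tuple with $\langle\chi_j\phi\rangle\le2|\phi|_{s,\gamma}$. So (ii) holds with
\[
\hat F=\sum_{j\in J_r}\chi_j\,\eta(\cdot/r)Y_j,\qquad\hat G=\sum_{j\in J_r}\chi_j\,\eta(\cdot/r)Z_j.\qedhere
\]
\end{proof}

\section{Decay estimates}\label{secdecay}

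Let $0$ be a center, and denote
\[
\Phi(v,r)=\frac1r\Big(\fint_{Q_r}|v|^2\,dx\Big)^{1/2}.
\]

\begin{lemma}\label{onestep}
There are constants $\theta\in(0,1/4)$, $r_*,\epsilon_*\in(0,1)$, and $N_1$, depending only on $d,s,\gamma,\nu,K$, with the following property. Let $r\le r_*$ and $\lambda>0$. Let $(v,q)$ be a solution in $Q_r$ with data $F',G'$, such that
\[
\Phi(v,r)\le\lambda,\qquad|F'|+|G'|\le\epsilon_*\lambda\quad\text{a.e. in }Q_r.
\]
Then there is a Cauchy datum $c$ with
\[
|c^r|\le N_1\lambda,\qquad\Phi(v-w[c,0,0],\theta r)\le\theta^{s+\gamma}\lambda.
\]
\end{lemma}

\begin{proof}
The constants $N_1$ and $\theta$ are specified below; they come from estimates for a limit problem and do not depend on the sequence we now choose. If no $r_*$ and $\epsilon_*$ work, there is a sequence of counterexamples with $r=r_k\to0$, $\lambda=1$, and data tending to zero uniformly. The interfaces, their number, and the coefficients may all depend on $k$. We pass to subsequences freely. In particular, we may assume that all the terms belong to the interior case or all to the boundary case.

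Dilate the $k$th problem by $r_k$, and write it in its coordinates $(x',t)$. This gives coefficients $A^k$, vectors $n^k(x')$, and solutions $(v_k,q_k)$ in the fixed set $Q_1$, with $\Phi(v_k,1)\le1$. The oscillation of $n^k$ in $Q_1$ is at most $Nr_k^\gamma$, so $n^k$ converges uniformly to a constant vector $n$. By Lemma \ref{parallel} and Helly's selection theorem, $A^k\to\bar A(t)$ a.e. in $Q_1$, where $|\bar A|\le K$ and $\bar A$ satisfies \eqref{ell}.

Subtract constants from the $q_k$. By Lemma \ref{cacc}, the pairs $(v_k,q_k)$ are then bounded by $N$ in $W^{1,2}(Q_{1/2})^d\times L^2(Q_{1/2})$. They converge weakly to a pair $(v,q)$, and $v_k\to v$ in $L^2(Q_{1/2})$. Since $A^k$ and $n^k$ converge boundedly a.e., we can pass to the limit in the weak formulation. Thus $(v,q)$ satisfies the hypotheses of Lemma \ref{flat} with $\cM\le N$. Let
\[
b=T_0^{s+1}\big(v(\cdot,0)\big),\qquad\sigma=T_0^s\big(U(\cdot,0)\big),\qquad c=(b,\sigma).
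\]
In the boundary case $b=0$, so $c$ is a Cauchy datum. Lemma \ref{flat}(i) gives $|c|\le N_1$, and this defines $N_1$.

Let $c_k$ be defined by $(c_k)^{r_k}=c$. Let $(w_k,\pi_k)$ be the dilation of the pair $(w[c_k,0,0],\pi[c_k,0,0])$ of the $k$th problem. It is the approximate solution of the dilated problem with Cauchy datum $c$. By Lemma \ref{approx}(i), it is bounded by $N|c|$ in $W^{1,\infty}(Q_1)^d\times L^\infty(Q_1)$. By \eqref{cscale} we have $|c_k|\le r_k^{-s}|c|$, so by \eqref{res} its residuals are bounded in $Q_1$ by $N|c|r_k^\gamma$.

Hence $w_k\to w$ uniformly, $(Dw_k,\pi_k)$ converges weakly, and the limit $(w,\pi)$ also satisfies the hypotheses of Lemma \ref{flat}, with the same $\bar A$ and $n$ and with $\cM\le N$. By \eqref{wtrace}, $w(\cdot,0)=b$. Passing to the limit in \eqref{traction} and comparing with \eqref{trace}, we find that $n_\alpha\Sigma^\alpha_{\bar A}(w,\pi)=\sigma$ on $\{t=0\}$ near the origin.

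Lemma \ref{flat}(ii) therefore applies to $(v-w,q-\pi)$, and gives $\Phi(v-w,\rho)\le N_2\rho^{s+1}$ for $\rho\le1/4$, with $N_2=N_2(d,s,\gamma,\nu,K)$. Fix $\theta<1/4$ such that $N_2\theta^{1-\gamma}\le1/2$. Then $\Phi(v_k-w_k,\theta)\le\theta^{s+\gamma}$ for large $k$. So $c_k$ satisfies the conclusion for the $k$th problem, a contradiction.
\end{proof}

\begin{proposition}\label{expansion}
Let $z$ be a center, let $(u,p)$ be an energy solution in $B_1(z)$, and put $\cN=\cN(u,p;B_1(z))$. There is a pair $(w,\pi)$ such that
\begin{equation}\label{wbound}
|w|_{s+1,\gamma;\Omega_j\cap B_1(z)}+|\pi|_{s,\gamma;\Omega_j\cap B_1(z)}\le N\cN\qquad\text{for every layer }\Omega_j\subset\Omega,
\end{equation}
the pair $(\tilde u,\tilde p)=(u-w,p-\pi)$ is an energy solution in $B_1(z)$, and
\begin{equation}\label{decay}
\cN(\tilde u,\tilde p;B_r(z))\le N\cN r^{s+\gamma}\qquad\text{for }0<r\le1.
\end{equation}
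\end{proposition}

\begin{proof}
We may assume that $z=0$, that $\cN>0$, and that the data satisfy $\langle f\rangle+\langle g\rangle\le2\cN$. With $N_0$ from \eqref{res}, fix $r_0\le r_*$ such that
\[
\frac{N_0N_1r_0^\gamma}{1-\theta^\gamma}\le\frac{\epsilon_*}2,
\]
and put $r_k=\theta^kr_0$. By Lemma \ref{approx}(i), we can choose $\Theta=N\cN$ so that
\[
2N_0\cN\le\tfrac12\epsilon_*\Theta,\qquad\Phi(u-w[0,f,g],r_0)\le\Theta r_0^{s+\gamma}.
\]
Starting from $c_0=0$, we construct Cauchy data $c_k$ with
\begin{equation}\label{induct}
\Phi(u-w[c_k,f,g],r_k)\le\Theta r_k^{s+\gamma},\qquad|(c_{k+1}-c_k)^{r_k}|\le N_1\Theta r_k^{s+\gamma}.
\end{equation}

Suppose that $c_0,\dots,c_k$ have been found. By \eqref{cscale}, $|c_{l+1}-c_l|\le N_1\Theta r_l^\gamma$ for $l<k$. Summing gives $N_0|c_k|\le\epsilon_*\Theta/2$. By \eqref{res}, the residuals belonging to $(c_k,f,g)$ are then bounded in $Q_{r_k}$ by
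\[
N_0(|c_k|+2\cN)r_k^{s+\gamma}\le\epsilon_*\Theta r_k^{s+\gamma}.
\]
In view of \eqref{new} and \eqref{wtrace}, Lemma \ref{onestep} applies to $u-w[c_k,f,g]$ with $r=r_k$ and $\lambda=\Theta r_k^{s+\gamma}$. Adding the resulting Cauchy datum to $c_k$ defines $c_{k+1}$, and linearity completes the induction.

The sequence $c_k$ converges to some $c$ with $|c|\le N\cN$. By \eqref{cscale} and \eqref{induct},
\[
|(c-c_k)^{r_k}|\le\sum_{l\ge k}(r_k/r_l)^sN_1\Theta r_l^{s+\gamma}\le N\cN r_k^{s+\gamma}.
\]
Lemma \ref{approx}(i), applied after dilation by $r_k$, gives $\Phi(w[c-c_k,0,0],r_k)\le N\cN r_k^{s+\gamma}$. Hence $w=w[c,f,g]$ satisfies
\begin{equation}\label{udecay}
\Phi(u-w,r)\le N\cN r^{s+\gamma}
\end{equation}
for $r=r_k$, and therefore for all $r\le1$.

Let $q=p-\pi[c,f,g]$. From Lemma \ref{cacc}, \eqref{res}, and \eqref{udecay},
\[
\Big(\fint_{Q_r}|q-(q)_{Q_r}|^2\,dx\Big)^{1/2}\le N\cN r^{s+\gamma}\qquad\text{for }r\le1/2.
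\]
Summing over dyadic radii, we see that $(q)_{Q_r}$ has a limit $\bar q$ as $r\to0$, with $|(q)_{Q_r}-\bar q|\le N\cN r^{s+\gamma}$ and $|\bar q|\le N\cN$. Put $\pi=\pi[c,f,g]+\bar q$; the constant does not affect \eqref{new}. Then \eqref{wbound} follows from Lemma \ref{approx}(i). The data term in \eqref{decay} is bounded by Lemma \ref{approx}(ii). The two $L^2$ terms are bounded by the estimates above when $r\le1/(2L^2)$, because $\Omega\cap B_r\subset Q_{L^2r}$, and by \eqref{wbound} for larger $r$.
\end{proof}

\section{The boundedness of \texorpdfstring{$D^{s+1}u$}{derivatives of u} and \texorpdfstring{$D^sp$}{p}}\label{secbdd}

Inside an open layer the coefficients and the data are $C^{s,\gamma}$. By the classical interior theory \cite{gm82}, an energy solution is therefore of class $C^{s+1}\times C^s$ there. (This also follows from Proposition \ref{expansion} and Campanato's characterization of H\"older spaces \cite{c64}.) We use this fact only qualitatively.

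\begin{proposition}\label{sup}
Let $x$ lie in a layer contained in $\Omega$, and let $(u,p)$ be an energy solution in $B_r(x)$, $r\le1$. Then
\[
\sum_{l=0}^{s+1}r^{l-1}|D^lu(x)|+\sum_{l=0}^sr^l|D^lp(x)|\le N\cN(u,p;B_r(x)).
\]
\end{proposition}

\begin{proof}
By dilation we take $r=1$. In the interior case we apply Proposition \ref{expansion} with $z=x$. Near $x$ the pair $(\tilde u,\tilde p)$ is of class $C^{s+1}\times C^s$, so \eqref{decay} forces $T_x^{s+1}\tilde u=0$ and $T_x^s\tilde p=0$. The estimate follows from \eqref{wbound}.

In the boundary case let $\rho$ and $z$ be as in \eqref{ball}. If $\rho\ge1/4$, we use the interior case in $B_{1/(4L)}(x)$, together with \eqref{mono}. If $\rho<1/4$, we apply Proposition \ref{expansion} in $B_{1/2}(z)\subset B_1(x)$. By \eqref{ball}, \eqref{mono}, and \eqref{decay},
\begin{equation}\label{nearbd}
\cN(\tilde u,\tilde p;B_{\rho/L}(x))\le N\rho^{s+\gamma}\cN(u,p;B_1(x)).
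\end{equation}
The interior case, applied to $(\tilde u,\tilde p)$ in $B_{\rho/L}(x)$, bounds their derivatives at $x$ of orders up to $s+1$ and $s$ by $N\cN(u,p;B_1(x))$. Those of $(w,\pi)$ are bounded by \eqref{wbound}.
\end{proof}

Applying this bound to the adjoint system, we can lower the integrability required of the solution.

\begin{lemma}\label{L1}
Let $x$ lie in a layer contained in $\Omega$, and let $(u,p)$ be as in Theorem \ref{local} with $B_1(x)$ in place of $B_1$. Put
\[
\mathcal C_1=\|u\|_{W^{1,1}(\Omega\cap B_1(x))}+\|p\|_{L^1(\Omega\cap B_1(x))}+\langle f\rangle+\langle g\rangle
\]
and $r_1=1/(100L^5)$. Then $(u,p)$ is an energy solution in $B_{r_1}(x)$, and $\cN(u,p;B_{r_1}(x))\le N\mathcal C_1$.
\end{lemma}

\begin{proof}
It suffices to show that, if $0$ is a center and $(u,p)$ is given in $\Omega\cap B_1$, with $\mathcal C_1$ defined on that set, then
\begin{equation}\label{L2}
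\|u\|_{W^{1,2}(Q_{1/5})}+\|p\|_{L^2(Q_{1/5})}\le N\mathcal C_1.
\end{equation}
Indeed, with the notation of \eqref{ball}, if $\rho\le1/(20L^2)$ we apply \eqref{L2} in $B_{1/2}(z)$. If $\rho$ is larger, or in the interior case, we apply it in $B_{1/(20L^3)}(x)\subset\Omega$.

Let $\Psi^\alpha,\psi\in C_0^\infty(Q_{1/5})$ with $\int\psi=0$, and put $\cM=\|\Psi\|_{L^2}+\|\psi\|_{L^2}$. Let $(v,q)\in W_0^{1,2}(Q_1)^d\times L^2(Q_1)$, with $(q)_{Q_1}=0$, solve
\[
D_\beta\big((A^{\alpha\beta})^\top D_\alpha v\big)+Dq=D_\beta\Psi^\beta,\qquad\Div v=\psi\qquad\text{in }Q_1.
\]
Then $\|v\|_{W^{1,2}}+\|q\|_{L^2}\le N\cM$. The adjoint coefficients satisfy the same hypotheses as $A$, so we may apply Proposition \ref{sup} in balls of radius $1/(5L^2)$. It shows that $v,Dv,q$ are essentially bounded in $Q_{4/5}$. Since the data vanish outside $Q_{1/5}$, it also gives
\begin{equation}\label{annulus}
|v|+|Dv|+|q|\le N\cM\quad\text{a.e. in }Q_{3/5}\setminus Q_{2/5}.
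\end{equation}

Let $\eta$ be a Lipschitz function on $\Omega$, equal to $1$ in $Q_{2/5}$ and to $0$ outside $Q_{3/5}$, with $|\eta|+|D\eta|\le N$. The function $\eta v$ is Lipschitz and vanishes on $\partial Q_{4/5}$. It is a limit of test functions whose gradients converge boundedly a.e., so it is admissible in the equation for $u$. The function $\eta u\in W_0^{1,1}(Q_{4/5})^d$ is admissible in the equation for $v$. Subtracting the two identities, we obtain
\begin{multline*}
\int\big(\Psi^\beta\cdot D_\beta u+\psi p\big)=\int\big(f^\alpha\cdot D_\alpha(\eta v)+\eta qg\big)\\
+\int\big(D_\beta\eta\,A^{\alpha\beta}u\cdot D_\alpha v-D_\alpha\eta\,A^{\alpha\beta}D_\beta u\cdot v+(qu-pv)\cdot D\eta\big).
\end{multline*}
By the energy estimate and \eqref{annulus}, the right-hand side is at most $N\mathcal C_1\cM$ in absolute value. By duality, $Du$ and $p-(p)_{Q_{1/5}}$ are bounded by $N\mathcal C_1$ in $L^2(Q_{1/5})$. Poincar\'e's inequality now gives \eqref{L2}.
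\end{proof}

\section{Proofs of the main results}\label{secproof}

Proposition \ref{expansion} controls only averages of the remainder, and averages do not see a thin layer. But the remainder itself solves a system of the same kind, with small data. So Proposition \ref{sup} turns the averaged decay into pointwise decay in every layer.

\begin{proposition}\label{holder}
Let $x\neq y$ lie in the same layer $\Omega_j\subset\Omega$, with $|x-y|\le1/(8L)$. If $(u,p)$ is an energy solution in $B_1(x)$, then
\[
\omega_{s+1}(u;x,y)+\omega_s(p;x,y)\le N\cN,\qquad\text{where }\cN=\cN(u,p;B_1(x)).
\]
In the interior case this holds whenever $|x-y|\le1/2$.
\end{proposition}

\begin{proof}
Put $r=|x-y|$. In the interior case we apply Proposition \ref{expansion} with $z=x$. By \eqref{wbound} and Lemma \ref{whitney}, $(w,\pi)$ satisfies the desired bound, so it remains to treat $(\tilde u,\tilde p)$. The balls $B_r(x)$ and $B_r(y)$ lie in $B_{2r}(z)$. By Proposition \ref{sup} in these two balls, \eqref{mono}, and \eqref{decay}, we have at both $x$ and $y$
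\begin{equation}\label{pointdecay}
|D^l\tilde u|\le N\cN r^{s+1+\gamma-l}\quad(l\le s+1),\qquad|D^l\tilde p|\le N\cN r^{s+\gamma-l}\quad(l\le s).
\end{equation}
Now \eqref{crude} gives the result.

In the boundary case let $\rho$ and $z$ be as in \eqref{ball}. If $\rho\ge1/4$, we use the interior case in $B_{1/(4L)}(x)$. If $\rho<1/4$, we apply Proposition \ref{expansion} in $B_{1/2}(z)$, which contains $x$ and $y$. Again only $(\tilde u,\tilde p)$ needs attention, and there are two cases.

If $r\ge\rho/(2L)$, then $B_r(x)$ and $B_r(y)$ lie in $B_{(2L+2)r}(z)\subset B_{1/2}(z)$. Hence \eqref{pointdecay} holds as before, and \eqref{crude} applies.

If $r<\rho/(2L)$, we apply the interior case to $(\tilde u,\tilde p)$ in $B_{\rho/L}(x)\subset\Omega$. After dilation it gives
\[
\omega_{s+1}(\tilde u;x,y)+\omega_s(\tilde p;x,y)\le N\rho^{-s-\gamma}\cN(\tilde u,\tilde p;B_{\rho/L}(x)).
\]
By \eqref{nearbd}, the right-hand side is at most $N\cN$.
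\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal C_1$ be the sum in parentheses in \eqref{localest}, and let $x\in\Omega_j\cap B_{1/2}$. Lemma \ref{L1}, applied in $B_{1/2}(x)$, gives $\cN(u,p;B_{r_1/2}(x))\le N\mathcal C_1$. By Proposition \ref{sup}, the derivatives of $u$ and $p$ at $x$, of orders up to $s+1$ and $s$, are bounded by $N\mathcal C_1$. For $y\in\Omega_j\cap B_{1/2}$ we then have
\[
\omega_{s+1}(u;x,y)+\omega_s(p;x,y)\le N\mathcal C_1.
\]
This follows from Proposition \ref{holder} if $|x-y|\le r_1/(16L)$, and from \eqref{crude} otherwise. Lemma \ref{whitney} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In (ii) we first replace $(u,f^\alpha,g)$ by $(u-\varphi,\,f^\alpha-A^{\alpha\beta}D_\beta\varphi,\,g-\Div\varphi)$, so that the boundary values vanish. Fix a point of $E$ and use its coordinate system, rotating the velocity together with the coordinates. This preserves the form of \eqref{stokes}.

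For each layer that meets $\cD\cap B_R$, extend $A,f,g$ from its intersection with $B_R$ to functions $A_j,f_j,g_j\in C^{s,\gamma}(\bR^d)$ with controlled norms. The extension $A_j$ satisfies \eqref{ell} with the constant $\nu/2$ within a distance $1/N$ of that set. Interpolating with the identity tensor by a cut-off function, we may assume that it does so everywhere. For the other layers take the identity tensor and zero data. Since $m\le M$, the three tuples satisfy $\langle A\rangle\le N$ and $\langle f\rangle+\langle g\rangle\le N\sum_j(|f|_{s,\delta;\cD_j}+|g|_{s,\delta;\cD_j})$.

We dilate by $R$ and apply Theorem \ref{local}. In case (i) we apply it to $u-(u)_{B_R}$ and use Poincar\'e's inequality. This gives the asserted bounds with $\cD_j\cap B_{R/2}$ as the underlying set. To patch them together, use Lemma \ref{whitney}. Pairs of points of $E\cap\cD_j$ at distance less than $R/2$ are covered by the local bound centered at one of them, and all other pairs by \eqref{crude}.
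\end{proof}

\begin{proof}[Proof of Corollary \ref{elliptic}]
Use the variables $(y,x)\in\bR^{d_1}\times\bR^d$, and regard the interfaces as independent of $y$. Put $\hat u(y,x)=(u(x),0)\in\bR^{d_1+d}$ and $\hat p=0$. Then $\Div\hat u=\sum_{k\le d_1}D_{y^k}u^k=0$. Extend $A$ block-diagonally by the identity tensor, and extend $f$ by zero. The pair $(\hat u,\hat p)$ then solves a system of the form \eqref{stokes} in dimension $d_1+d$, with $g=0$. We apply Theorem \ref{local} and restrict to $y=0$. The analogue of Theorem \ref{main} follows as above.
\end{proof}

\section{The optimality of the estimates}\label{secsharp}

\begin{proposition}\label{sharpexp}
For every $s\ge0$, the conclusion of Theorem \ref{main} fails in general for any exponent $\gamma'\in(\min\{\delta,\mu\},1]$. If $\mu<\gamma'$, it fails even for one interface, piecewise constant coefficients, and zero data.
\end{proposition}

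\begin{proof}
Suppose that $\gamma'>\delta$. Take $A^{\alpha\beta}=\delta_{\alpha\beta}I$, $u=(x^d)_+^{s+1+\delta}e_1$, $p=0$, $f^\alpha=D_\alpha u$, and $g=0$. Then $f$ is locally $C^{s,\delta}$, but $Du$ is not $C^{s,\gamma'}$ near the origin.

Suppose that $\gamma'>\mu$. Let $h\in C^{s+1,\mu}(\bR^{d-1})$ have compact support and equal $(x^1)_+^{s+1+\mu}$ near $0$. For $\epsilon\ge0$ let
\[
A_\epsilon^{\alpha\beta}=\big(1+\one_{\{x^d>\epsilon h(x')\}}\big)\delta_{\alpha\beta}I.
\]
For $\epsilon=0$, the pair $u_0=\min\{x^d,x^d/2\}e_1$, $p_0=0$ is a solution with zero data. Let $(u_\epsilon,p_\epsilon)$ be the solution in $B_1$ with zero data, $u_\epsilon=u_0$ on $\partial B_1$, and $(p_\epsilon)_{B_1}=0$. The energy estimate shows that $(u_\epsilon,p_\epsilon)\to(u_0,0)$ in $W^{1,2}\times L^2$.

By Theorem \ref{local}, the restrictions of $u_\epsilon$ to the two layers in $B_{1/2}$ have extensions $u_\epsilon^\pm$ that are bounded in $C^{1,\mu}$. Let $\phi$ be the first component of $u_\epsilon^+-u_\epsilon^-$. Then $D_d\phi(0)\to-1/2$ as $\epsilon\to0$. Fix $\epsilon>0$ with $D_d\phi(0)\ne0$. Since $\phi$ vanishes on the interface,
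\[
\epsilon D_1h(x')=-\frac{D_1\phi}{D_d\phi}\big(x',\epsilon h(x')\big)\qquad\text{near }0.
\]
If $Du_\epsilon$ were $C^{s,\gamma'}$ on both sides near the origin, then $D_1h$ would be $C^{s,\gamma'}$ near $0$, which it is not.
\end{proof}

The next example shows that \eqref{localest} has the right dependence on the jumps of $f$. In particular, $\langle f\rangle$ cannot be replaced by $\max_j|f_j|_{s,\gamma}$, nor by an $\ell^q$ sum of the jumps with $q>1$, with a constant independent of $m$.

\begin{proposition}\label{sharpm}
Let $s\ge0$ and $\gamma\in(0,1)$. For every $k\ge1$ there are interfaces $h_1\le\dots\le h_{2k}$ with $|Dh_j|_{s,\gamma}\le N$, and a solution of \eqref{stokes} with $A^{\alpha\beta}=\delta_{\alpha\beta}I$ and $g=0$, such that each $f_j$ is a constant of length at most one, $\langle f\rangle=2k$, and
\[
\|u\|_{W^{1,1}(B_1)}+\|p\|_{L^1(B_1)}\le N,\qquad|p|_{s,\gamma;\Omega_0\cap B_{1/2}}\ge k/N.
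\]
Here $N=N(d,s,\gamma)$.
\end{proposition}

\begin{proof}
Choose $\lambda\in(0,1/16)$ with $2k\lambda^{s+\gamma}\le1$, and put $\epsilon=\lambda^{s+1+\gamma}$. Define
\[
h_{2l+1}=2l\epsilon,\qquad h_{2l+2}=(2l+1)\epsilon+\epsilon\cos(x^1/\lambda),\qquad l=0,\dots,k-1.
\]
These functions are ordered, take values in $[0,\lambda]$, and satisfy $|Dh_j|_{s,\gamma}\le N$. Let $\chi$ be the indicator function of the union of the layers of odd index, and let $f^\alpha=\delta_{\alpha d}\chi e_d$.

We solve \eqref{stokes} by Fourier analysis in $(x^1,x^d)\in(\bR/2\pi\lambda\mathbb Z)\times\bR$. The pair $(u,p)$ is obtained from $\chi$ by the multipliers
\[
-\frac{\mathrm i\,\xi_d}{|\xi|^2}\Big(e_d-\frac{\xi_d\,\xi}{|\xi|^2}\Big)\qquad\text{and}\qquad\frac{\xi_d^2}{|\xi|^2}.
\]
The first one vanishes when $\xi_1=0$, and $|\xi|\ge1$ otherwise. By Plancherel's theorem and periodicity, $\|u\|_{W^{1,2}(B_1)}+\|p\|_{L^2(B_1)}\le N$.

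For a function $\phi$ put $\phi^\sharp(x^d)=\fint_0^{2\pi\lambda}\phi\cos(x^1/\lambda)\,dx^1$. The second multiplier gives
\[
p^\sharp(x^d)=\chi^\sharp(x^d)-\frac1{2\lambda}\int_\bR e^{-|x^d-\tau|/\lambda}\chi^\sharp(\tau)\,d\tau.
\]
Every horizontal section of $\{\chi=1\}$ is, up to a null set, a superlevel set of $\cos(x^1/\lambda)$. Hence $\chi^\sharp\ge0$. Moreover, $\chi^\sharp$ is supported in $[0,\lambda]$ and has integral $k\epsilon/2$. It follows that
\[
|p^\sharp(-\lambda)|\ge\frac{k\epsilon}{4e^2\lambda}=\frac{k\lambda^{s+\gamma}}{4e^2}.
\]
On the other hand, integrating by parts $s$ times and subtracting a constant from $D_1^sp$, we get $|p^\sharp(-\lambda)|\le N\lambda^{s+\gamma}|p|_{s,\gamma;\Omega_0\cap B_{1/2}}$.
\end{proof}

\begin{remark}
Our estimates compare points of the same layer, and this cannot be dispensed with. Let $h_1=0$, and let $h_2\ge\epsilon$ be smooth with $h_2=\epsilon+(x^1)^2$ in the unit ball. Take $A^{\alpha\beta}=\delta_{\alpha\beta}I$, $f^\alpha=\delta_{\alpha d}\one_{\Omega_1}e_1$, and $g=0$, and solve in $B_1$ with zero boundary values and pressure of mean zero. The transmission conditions show that $p$ has no jump across the first interface, and that its jump across the second is $D_1h_2/(1+|Dh_2|^2)$. At $x'=(\sqrt\epsilon,0,\dots,0)$ this jump is $2\sqrt\epsilon+O(\epsilon^{3/2})$, and the middle layer has thickness $2\epsilon$. By Theorem \ref{local} with $s=0$ and $\gamma=3/4$, the oscillation of $p$ across that layer is $O(\epsilon^{3/4})$. So $p$ differs by about $2\sqrt\epsilon$ at two points of $\overline{\Omega_0}$ and $\overline{\Omega_2}$ that are $2\epsilon$ apart. If $\Omega_0\cup\Omega_2$ were counted as one subdomain, no uniform estimate with an exponent above $\frac12$ could hold.
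\end{remark}

\begin{thebibliography}{99}

\bibitem{adm06} G. Acosta, R. G. Dur\'an, and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. 206 (2006), 373--401.

\bibitem{al87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{bv00} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000), 651--677.

\bibitem{b08} H. Brezis, \emph{On a conjecture of J. Serrin}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 19 (2008), 335--338.

\bibitem{c89} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{css21} L. A. Caffarelli, M. Soria-Carro, and P. R. Stinga, \emph{Regularity for $C^{1,\alpha}$ interface transmission problems}, Arch. Ration. Mech. Anal. 240 (2021), 265--294.

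\bibitem{c64} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{ckv86} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Rational Mech. Anal. 96 (1986), 81--96.

\bibitem{cdx22} J. Choi, H. Dong, and L. Xu, \emph{Gradient estimates for Stokes and Navier--Stokes systems with piecewise DMO coefficients}, SIAM J. Math. Anal. 54 (2022), 3609--3635.

\bibitem{cf12} G. Citti and F. Ferrari, \emph{A sharp regularity result of solutions of a transmission problem}, Proc. Amer. Math. Soc. 140 (2012), 615--620.

\bibitem{d20} H. Dong, \emph{A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems}, arXiv:2004.09365.

\bibitem{dk19} H. Dong and D. Kim, \emph{$L_q$-estimates for stationary Stokes system with coefficients measurable in one direction}, Bull. Math. Sci. 9 (2019), 1950004.

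\bibitem{dl19} H. Dong and H. Li, \emph{Optimal estimates for the conductivity problem by Green's function method}, Arch. Ration. Mech. Anal. 231 (2019), 1427--1453.

\bibitem{dlx23} H. Dong, H. Li, and L. Xu, \emph{On higher regularity of Stokes systems with piecewise H\"older continuous coefficients}, arXiv:2309.06722.

\bibitem{dx19} H. Dong and L. Xu, \emph{Gradient estimates for divergence form elliptic systems arising from composite material}, SIAM J. Math. Anal. 51 (2019), 2444--2478.

\bibitem{dx22} H. Dong and L. Xu, \emph{Higher regularity for solutions to equations arising from composite materials}, arXiv:2206.06321.

\bibitem{dy26} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{dz16} H. Dong and H. Zhang, \emph{On an elliptic equation arising from composite materials}, Arch. Ration. Mech. Anal. 222 (2016), 47--89.

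\bibitem{g83} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{gm82} M. Giaquinta and G. Modica, \emph{Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. 330 (1982), 173--214.

\bibitem{k22} Y. Kim, \emph{Piecewise smoothness for linear elliptic systems with piecewise smooth coefficients}, arXiv:2206.07884.

\bibitem{ln03} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{lv00} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{mov09} J. Mateu, J. Orobitg, and J. Verdera, \emph{Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl. 91 (2009), 402--431.

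\bibitem{s70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{z20} J. Zhuge, \emph{Regularity of a transmission problem and periodic homogenization}, arXiv:2008.06797.

\end{thebibliography}

\end{document}
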